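\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Av}{Av}
\newcommand{\cS}{\mathcal S}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\ds}{\displaystyle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{Short proofs for Penney's game on permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Penney's game for permutations, two patterns compete to be the first to occur
consecutively in a sequence of independent uniform random numbers. Elizalde and Lin
found the winning probabilities for patterns of length $3$, deduced that the game is
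non-transitive, and used a cluster bijection with inclusion-exclusion to show that
$2134$ and $3241$ are equally likely to win. We give shorter proofs by following the
values of the draws instead of their ranks. The tie comes from two recurrences that
are invariant under $x\mapsto1-x$. For length $3$, a single integral equation covers
every pair. It gives closed formulas in two cases that were known through recurrences,
and it proves non-transitivity with no numerical evaluation.
\end{abstract}

\section{Introduction}

Penney's game~\cite{Penney} is a race between two binary words of equal length: a fair
coin is flipped until one of them is spelled out by consecutive flips. The odds are
given by a formula of Conway~\cite{Gardner}. Guibas and Odlyzko~\cite{GO} showed that
every word of length at least $3$ is beaten by another, so the game is non-transitive.

Elizalde and Lin~\cite{EL} introduced a version for permutations. Let $X_1,X_2,\dots$
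be independent and uniform on $[0,1]$; any other continuous distribution gives the same
game. For a sequence $w$ of distinct numbers, let $\st(w)$ be the permutation with the
same relative order. The players hold distinct patterns $\sigma$ and $\tau$ in the
symmetric group $\cS_k$, and the game stops at the time
\[T=\min\{n\ge k:\st(X_{n-k+1}\dots X_n)\in\{\sigma,\tau\}\}.\]
The pattern seen at time $T$ wins. As in~\cite{EL}, we write $\Pr(\sigma\prec\tau)$ for
the probability that $\sigma$ wins, and $\sigma\equiv\tau$ if this probability is $1/2$,
in which case the patterns are \emph{tied}.

The central results of~\cite{EL} are the values of $\Pr(\sigma\prec\tau)$ for $k=3$,
which show that this game is also non-transitive, and eleven ties for $k=4$. The values
are obtained by counting permutations, with a separate bijection, decomposition or
recurrence for each pair. Ten of the ties follow by rearranging the last few entries.
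The eleventh,
\[2134\equiv3241,\]
is much harder. Its proof \cite[Section~5]{EL} classifies the tight clusters of this
pair and of the complementary pair, builds a bijection for each set of marked
occurrences, and then removes the marks by inclusion-exclusion. We know of no other
proof. More recently, Roy Choudhury~\cite{RC} used clusters and exact computer
calculations to prove the conjecture from~\cite{EL} that
$\sigma_k\sigma_1\dots\sigma_{k-1}$ beats $\sigma$ for all $k\ge3$. That work does not
address the exact values or the ties.

In this paper we reprove the values and the ties by conditioning on the most recent
draws. This way of handling consecutive patterns was developed by Ehrenborg, Kitaev
and Perry~\cite{EKP} to find the asymptotic number of pattern-avoiding permutations.
Our proofs do not rely on any result of the papers cited above.

In Section~\ref{sec:tools} we set up an integral equation for patterns of length $3$.
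In Section~\ref{sec:three} we apply it to the six essentially different pairs. Five of
them get closed formulas, compared with three in~\cite{EL}, and for the sixth we recover
the series given there. Section~\ref{sec:four}, which is independent of
Section~\ref{sec:three}, contains the main simplification: a proof of $2134\equiv3241$
by a change of variables in two recurrences. It also covers the other ten ties. In
Section~\ref{sec:cycle} we deduce non-transitivity and state two questions.

\section{Conditioning on the last draws}\label{sec:tools}

We ignore throughout the null event that two draws are equal. Disjoint blocks of $k$
draws are independent, so
\begin{equation}\label{eq:tail}
\Pr(T>n)\le(1-2/k!)^{\lfloor n/k\rfloor}.
\end{equation}
Thus the game ends almost surely, and $\Pr(\sigma\prec\tau)+\Pr(\tau\prec\sigma)=1$.
Let $\comp\sigma$ be the complement of $\sigma$, with entries $k+1-\sigma_i$.
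Replacing each $X_i$ by $1-X_i$ shows that
\begin{equation}\label{eq:comp}
\Pr(\sigma\prec\tau)=\Pr(\comp\sigma\prec\comp\tau),
\qquad\text{and in particular}\qquad\sigma\equiv\comp\sigma.
\end{equation}

For the rest of this section, let $k=3$. For $n\ge2$, define
\[h_n(x,y)=\Pr(T>n\mid X_{n-1}=x,\ X_n=y),\qquad h=\sum_{n\ge2}h_n.\]
We have $h_2=1$ and $h_n\le\Pr(T>n-2)$, so $h$ is bounded by~\eqref{eq:tail}. Let
$\chi(x,y,z)$ be $0$ if $\st(xyz)\in\{\sigma,\tau\}$, and $1$ otherwise. The recursion
in the next lemma is an application of the integral operator of~\cite{EKP}.

\begin{lemma}\label{lem:h}
For $n\ge2$, we have $h_{n+1}(y,z)=\int_0^1\chi(x,y,z)\,h_n(x,y)\,dx$, and $\sigma$ wins
at draw $n+1$ with probability $\iiint_{\st(xyz)=\sigma}h_n(x,y)\,dx\,dy\,dz$.
Consequently,
\begin{align}
h(y,z)&=1+\int_0^1\chi(x,y,z)\,h(x,y)\,dx,\label{eq:h}\\
\Pr(\sigma\prec\tau)&=\iiint_{\st(xyz)=\sigma}h(x,y)\,dx\,dy\,dz.\label{eq:win}
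\end{align}
\end{lemma}

\begin{proof}
Given that $(X_{n-1},X_n,X_{n+1})=(x,y,z)$, the game survives draw $n$ with probability
$h_n(x,y)$, and then the outcome of draw $n+1$ is decided by $\st(xyz)$. Integrating
gives the first two claims, and summing them over $n$ gives the other two.
\end{proof}

To use~\eqref{eq:h}, note that as $x$ runs from $0$ to $1$, the pattern $\st(xyz)$ runs
through
\[123,\ 213,\ 312\quad\text{if }y<z,\qquad\qquad132,\ 231,\ 321\quad\text{if }y>z,\]
changing when $x$ passes $y$ or $z$. The factor $\chi$ deletes the intervals that belong
to $\sigma$ and $\tau$. To use~\eqref{eq:win}, note that for fixed $x$, the set of
$(y,z)$ with $\st(xyz)=\sigma$ has area $(1-x)^2/2$, $x(1-x)$ or $x^2/2$, according to
whether $\sigma_1$ is $1$, $2$ or $3$. Most computations will involve only the functions
\begin{equation}\label{eq:uf}
u(y)=1+\int_y^1h(x,y)\,dx,\qquad
f(y)=1+\int_0^1h(x,y)\,dx=u(y)+\int_0^yh(x,y)\,dx.
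\end{equation}
These are bounded, so the integral equations that we obtain for them force them to be
smooth, and may be differentiated.

\section{The six pairs of length 3}\label{sec:three}

By~\eqref{eq:comp}, all the winning probabilities for $k=3$ are determined by the six in
Table~\ref{tab:three}. The fourth and fifth formulas, which we have not found in the
literature, take the place of the recurrences in \cite[Theorems 4.6 and 4.10]{EL}. They
involve the function
\[D(z)=e^{-z^2/2}\int_0^ze^{t^2/2}\,dt=\sum_{j\ge0}\frac{(-1)^jz^{2j+1}}{(2j+1)!!},\]
which is the solution of $D'+zD=1$ with $D(0)=0$, and the constants
\[D(1)\approx0.724778,\qquad J=\int_0^1D(z)\,dz\approx0.426686,\qquad
G=\int_0^1e^{-t^2/2}\,dt\approx0.855624.\]
For the related problem of counting permutations that avoid two patterns of length $3$,
see~\cite{AAM,KM}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{2.1}
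\begin{tabular}{c|c||c|c}
$\sigma$&$\tau$&$\Pr(\sigma\prec\tau)$&value\\\hline\hline
123&132&$1/2$&0.5\\
132&231&$(e^2-2e-1)/2$&0.476\\
123&213&$\ds e^{3/2}\Bigl(2-3\int_0^1e^{-t-t^2/2}\,dt\Bigr)-1$&0.412\\
123&231&$\ds\frac{J}{1-D(1)}-1$&0.550\\
123&312&$\ds\frac74-G-\Bigl(e^{-1/2}-\frac12\Bigr)\frac{1+J}{1-D(1)}$&0.342\\
132&213&the series~\eqref{eq:series}&0.461
\end{tabular}
\caption{Winning probabilities for $k=3$. The last decimal is the evaluation of the
series reported in~\cite{EL}.}
\label{tab:three}
\end{table}

\begin{theorem}\label{thm:three}
The formulas in Table~\ref{tab:three} hold.
\end{theorem}

We prove one row in each of the following subsections.

\subsection{$123$ vs.\ $132$}

For $y<z$, equation~\eqref{eq:h} reads $h(y,z)=u(y)$. By~\eqref{eq:win}, each pattern
wins with probability $\int_0^1u(x)(1-x)^2/2\,dx$, so they are tied.

\subsection{$132$ vs.\ $231$}\label{sec:132-231}

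Here $h(y,z)=u(y)$ for $y>z$, and $h(y,z)=f(y)$ for $y<z$. Then~\eqref{eq:uf} becomes
$u(y)=1+\int_y^1u$ and $f(y)=u(y)+\int_0^yf$. Hence $u(y)=e^{1-y}$ and $f(y)=e\cosh y$,
and
\[\Pr(132\prec231)=\int_0^1f(x)\frac{(1-x)^2}2\,dx=e(\sinh1-1)=\frac{e^2-2e-1}2.\]

\subsection{$123$ vs.\ $213$}\label{sec:123-213}

Here $h(y,z)=f(y)$ for $y>z$, and so $h(y,z)=1+\int_z^1f=u(z)$ for $y<z$.
By~\eqref{eq:uf}, we have $f(z)=(1+z)u(z)$. Thus $u'=-(1+z)u$ with $u(1)=1$, and
$u(z)=e^{3/2-z-z^2/2}$. Since $y(1-y)u=\bigl((y-2)u\bigr)'-3u$,
\[\Pr(123\prec213)=\int_0^1y(1-y)u(y)\,dy=2e^{3/2}-1-3\int_0^1u(y)\,dy.\]

\subsection{$123$ vs.\ $231$}\label{sec:123-231}

Let $U(z)=\int_0^zu$. Here $h(y,z)=u(y)$ for $y<z$, and so $h(y,z)=u(y)+U(z)$ for $y>z$.
By~\eqref{eq:uf},
\begin{equation}\label{eq:U}
u(z)=1+\int_z^1u+(1-z)U(z)=c-zU(z),\qquad\text{where }c=1+U(1).
\end{equation}
This says that $U'+zU=c$, so $U=cD$ and $c=1/(1-D(1))$. Integrating by parts and using
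$xU=c-u$,
\[\Pr(123\prec231)=\int_0^1u(x)\frac{(1-x)^2}2\,dx=\int_0^1(1-x)U(x)\,dx
=cJ-c+U(1)=cJ-1.\]

\subsection{$123$ vs.\ $312$}

Here $h(y,z)=f(y)$ for $y>z$, and so $h(y,z)=1+\int_y^zf$ for $y<z$. By~\eqref{eq:uf},
\[f(z)=1+\int_z^1f+z+\int_0^zxf(x)\,dx.\]
Therefore $F(t)=f(1-t)$ satisfies $F'=tF-1$ and $F(1)=1+\int_0^1F$. The first equation
gives
\[F(t)=e^{t^2/2}\Bigl(e^{-1/2}F(1)+\int_t^1e^{-s^2/2}\,ds\Bigr).\]
Hence $F(0)=e^{-1/2}F(1)+G$ and, exchanging the order of integration,
$\int_0^1F=D(1)F(1)+J$. The second equation now gives $F(1)=(1+J)/(1-D(1))$. Since
$(1-t)^2F=\bigl((t-2)F\bigr)'+t-2$,
\[\Pr(312\prec123)=\int_0^1F(t)\frac{(1-t)^2}2\,dt=F(0)-\frac{F(1)}2-\frac34.\]
Subtracting this from $1$ gives the formula in the table.

\subsection{$132$ vs.\ $213$}

For this pair we have no closed formula, and we use Lemma~\ref{lem:h} one draw at a time:
\begin{equation}\label{eq:series}
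\Pr(132\prec213)=\sum_{n\ge2}\ \iint_{x<y}(y-x)\,h_n(x,y)\,dx\,dy,
\end{equation}
where $h_2=1$ and
\[h_{n+1}(y,z)=\begin{cases}
\ds\int_0^yh_n(x,y)\,dx+\int_z^1h_n(x,y)\,dx&\text{if }y<z,\\[3mm]
\ds\int_z^1h_n(x,y)\,dx&\text{if }y>z.
\end{cases}\]
This completes the proof of Theorem~\ref{thm:three}.\qed

\medskip

The terms of~\eqref{eq:series} are the probabilities that $132$ wins at draws
$3,4,\dots$. It is therefore the same series as in \cite[Corollary 4.9]{EL}, and for this
pair our argument is a continuous restatement of the one given there. The terms are
rational, and \eqref{eq:tail} bounds the truncation error. The probability of winning at
draw $n$, multiplied by $n!$, begins as follows.
\[\begin{array}{c||r|r|r|r|r|r|r}
n&3&4&5&6&7&8&9\\\hline
132&1&2&8&34&158&862&5270\\
213&1&3&10&39&180&964&5857
\end{array}\]
These terms already give $\Pr(132\prec213)>0.431$ and $\Pr(213\prec132)>0.504$, so $213$
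is the favorite.

\section{Ties in length 4}\label{sec:four}

Apart from the ties $\sigma\equiv\comp\sigma$, and up to taking complements, eleven ties
of length $4$ are proved in~\cite{EL}. We begin with the difficult one.

\subsection{$2134$ vs.\ $3241$}

Both patterns begin with an occurrence of $213$. Call draw $n$ \emph{critical} if $T>n$
and $\st(X_{n-2}X_{n-1}X_n)=213$, and define its \emph{span} to be the interval
$[X_{n-1},X_n]$. The rules can now be restated as follows.
\begin{quote}
The game ends at draw $n+1$ exactly when draw $n$ is critical and $X_{n+1}$ falls outside
its span. The winner is $2134$ if $X_{n+1}$ is above the span, and $3241$ if it is below.
\end{quote}
For $n\ge1$ and a closed interval $I\subseteq[0,1]$, let
\[p_n(I)=\Pr(T>n\text{ and }X_n\in I),\qquad
q_n(I)=\Pr(\text{draw $n$ is critical, with span contained in }I).\]
Thus $p_1(I)$ is the length $|I|$, and $q_1=q_2=0$. We omit the parentheses when the
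interval is written out. Since $X_{n+1}$ is independent of the earlier draws, the rules
give
\begin{equation}\label{eq:ends}
\begin{aligned}
\Pr(2134\text{ wins at draw }n+1\mid X_{n+1}=z)&=q_n[0,z],\\
\Pr(3241\text{ wins at draw }n+1\mid X_{n+1}=z)&=q_n[z,1].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:pq}
For all $n\ge1$,
\begin{align}
p_{n+1}(I)&=\int_I\bigl(p_n[0,1]-q_n[0,z]-q_n[z,1]\bigr)\,dz,\label{eq:p}\\
q_{n+2}(I)&=\iint_{y<z,\ [y,z]\subseteq I}\bigl(p_n[y,z]-q_n[y,z]\bigr)\,dy\,dz.
\label{eq:q}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:p} follows from~\eqref{eq:ends} and $p_n[0,1]=\Pr(T>n)$.

For~\eqref{eq:q}, condition on $X_{n+1}=y$ and $X_{n+2}=z$, where $y<z$. For draw $n+2$
to be critical, we need $T>n$ and $X_n\in[y,z]$, an event of probability $p_n[y,z]$, and
we need the game to survive the next two draws. On this event, $X_n>X_{n+1}$, so draw
$n+1$ is not critical and the game cannot end at draw $n+2$. It ends at draw $n+1$
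exactly when draw $n$ is critical and $y$ is below its span, that is, when the span is
contained in $[y,z]$. This is a subevent of probability $q_n[y,z]$.
\end{proof}

Neither recurrence distinguishes between the two ends of $[0,1]$, and this is the reason
for the tie.

\begin{theorem}[{\cite[Theorem 5.3]{EL}}]\label{thm:tie}
At every draw, $2134$ and $3241$ are equally likely to win. In particular,
$2134\equiv3241$.
\end{theorem}

\begin{proof}
Let $\comp I=\{1-x:x\in I\}$. We claim that $p_n(\comp I)=p_n(I)$ and
$q_n(\comp I)=q_n(I)$ for all $n$ and $I$. This holds for $p_1$, $q_1$ and $q_2$. If it
holds for $p_n$ and $q_n$, then it holds for $p_{n+1}$ by substituting $z\mapsto1-z$
in~\eqref{eq:p}, and for $q_{n+2}$ by substituting $(y,z)\mapsto(1-z,1-y)$
in~\eqref{eq:q}. The claim follows by induction.

Hence $q_n[0,z]=q_n[1-z,1]$, and the two expressions in~\eqref{eq:ends} have the same
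integral over $z\in[0,1]$.
\end{proof}

\begin{example}
The recurrences give $q_3(I)=q_4(I)=|I|^3/6$ and $q_5(I)=|I|^3/6-|I|^5/120$. Each pattern
therefore wins at draws $4$, $5$ and $6$ with probabilities $1/24$, $1/24$ and $29/720$.
\end{example}

The role of reflection was found by Elizalde and Lin, whose argument gives a finer
statement about first and last entries \cite[Lemma 5.2]{EL}. Our proof gives it as well.
Let $\Av_n^\sigma$ be the set of $\pi\in\cS_n$ such that $\sigma$ wins at draw $n$ when
$\st(X_1\dots X_n)=\pi$.

\begin{corollary}
For all $1\le a,b\le n$,
\[\bigl|\{\pi\in\Av_n^{2134}:\pi_1=a,\ \pi_n=b\}\bigr|
=\bigl|\{\pi\in\Av_n^{3241}:\pi_1=n+1-a,\ \pi_n=n+1-b\}\bigr|.\]
\end{corollary}

\begin{proof}
Let $p_n^x$ and $q_n^x$ be defined conditionally on $X_1=x$. Then \eqref{eq:ends} and
Lemma~\ref{lem:pq} still hold, with $p_1^x$ now the point mass at $x$. The same induction
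gives $q_n^x(I)=q_n^{1-x}(\comp I)$. By~\eqref{eq:ends}, the density of $(X_1,X_n)$ is
then the same on the two events
\[\st(X_1\dots X_n)\in\Av_n^{2134}\qquad\text{and}\qquad
\comp{\st(X_1\dots X_n)}\in\Av_n^{3241}.\]
A permutation with first entry $a$ and last entry $b>a$ contributes
\[\frac{x^{a-1}\,(z-x)^{b-a-1}\,(1-z)^{n-b}}{(a-1)!\,(b-a-1)!\,(n-b)!}\]
to such a density at a point $(x,z)$ with $x<z$, and nothing when $x>z$. These
polynomials are linearly independent, being multiples of distinct monomials of degree
$n-2$ in the barycentric coordinates $x$, $z-x$, $1-z$. Comparing their coefficients
settles the case $a<b$, and the region $x>z$ settles the case $a>b$ in the same way.
\end{proof}

\subsection{The other ten pairs}

For completeness we include the remaining ties. Here the idea, which is to rearrange the
last entries, is that of \cite[Section 3]{EL}.

\begin{lemma}\label{lem:rearrange}
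Let $\sigma,\tau\in\cS_k$ have the same first $j$ entries. Suppose that for each $n\ge k$
there is an event $E_n$, depending only on $X_1,\dots,X_{n-k+j}$, such that whenever
$X_1\dots X_n$ ends with $\sigma$ or $\tau$, we have $T=n$ if and only if $E_n$ holds.
Then $\sigma\equiv\tau$.
\end{lemma}

\begin{proof}
A fixed permutation of the last $k-j$ positions turns $\sigma$ into $\tau$. Applied to
$X_1,\dots,X_n$, it preserves both the distribution and $E_n$. So $\sigma$ and $\tau$ are
equally likely to win at draw $n$.
\end{proof}

\begin{proposition}
The following ties hold:
\begin{enumerate}
\item[(a)] $1423\equiv1432$, $1324\equiv1342$, $2134\equiv2143$ and $2413\equiv2431$;
\item[(b)] $1342\equiv1432$, $1243\equiv1342$ and $2341\equiv2431$;
\item[(c)] $1234\equiv1243$ and $1234\equiv1342$;
\item[(d)] $1324\equiv1423$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X_1\dots X_n=\dots wxabcd$, where $abcd$ is an occurrence of one of the two
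patterns. A comparison involving a missing entry $w$ or $x$ counts as false. We apply
Lemma~\ref{lem:rearrange}, with $j=2$ in (a) and $j=1$ otherwise.

In (a) and (b), the last three entries of either pattern are never in the same relative
order as the first three of either, so $xabc$ is not an occurrence. In (a), take
$E_n=\{T>n-2\}$. In (b), the patterns also begin with an ascent and end with a descent,
so $wxab$ is not an occurrence, and we take $E_n=\{T>n-3\}$.

In (c), both patterns begin with two ascents. If $x<a$, then $xabc$ is an occurrence of
$1234$. Otherwise neither $xabc$ nor $wxab$ is an occurrence. Take
$E_n=\{T>n-3\text{ and not }x<a\}$.

In (d), being an occurrence means that $a<c<\min(b,d)$. As $b>c$, the window $xabc$ is
not an occurrence. As $b>a$, the window $wxab$ is one exactly when $w<a<x$. Take
$E_n=\{T>n-3\text{ and not }w<a<x\}$.
\end{proof}

\section{Non-transitivity and two questions}\label{sec:cycle}

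Write $\sigma\to\tau$ if $\sigma$ beats $\tau$, meaning that $\Pr(\sigma\prec\tau)>1/2$.
Non-transitivity can be read from Table~\ref{tab:three}, as is done in~\cite{EL}. The
equations of Section~\ref{sec:three} also give it directly.

\begin{corollary}
The game is non-transitive, since
\[123\to231\to321\to213\to123.\]
Moreover, $231\to132$ and $213\to312$, so every pattern of length $3$ is beaten by
another.
\end{corollary}

\begin{proof}
In Section~\ref{sec:123-213}, the winning probabilities of $213$ and $123$ are
$\int_0^1x(1-x)f(x)\,dx$ and $\int_0^1x(1-x)u(x)\,dx$. Since $f=(1+x)u>u$ on $(0,1]$, we
get $213\to123$.

In Sections~\ref{sec:132-231} and~\ref{sec:123-231}, we have $h(x,y)=g(x)$ for $x<y$,
where $g=f$ and $g=u$, respectively. In both cases, the winning probability of the
opponent of $231$ minus that of $231$ is
\[\int_0^1g(x)\Bigl(\frac{(1-x)^2}2-x(1-x)\Bigr)\,dx
=-\int_0^1g'(x)\,\frac{x(1-x)^2}2\,dx.\]
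In the first case $g=e\cosh x$ is strictly increasing, so $231\to132$. In the second, $g$
is strictly decreasing by~\eqref{eq:U}, because $u\ge1$, so $123\to231$. The other three
arrows are the complements of these.
\end{proof}

We close with two questions that the method leaves open. The first, suggested by a remark
in \cite[Section 5]{EL}, is not answered by our proof because the recurrences of
Lemma~\ref{lem:pq} involve subtraction.

\begin{problem}
Find a direct bijection between $\Av_n^{2134}$ and $\Av_n^{3241}$.
\end{problem}

The second concerns the only pair in Table~\ref{tab:three} whose patterns agree neither
in the direction of their first step nor in that of their last. It is also the only pair
for which we could not reduce~\eqref{eq:h} to an equation in one variable.

\begin{problem}
Find a closed formula for $\Pr(132\prec213)$.
\end{problem}

\end{document}
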